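\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\boldsymbol{\mathcal{C}}}
\newcommand{\GCH}{\mathrm{D}_{\mathrm{GCH}}}
\newcommand{\err}{\mathrm{err}_N}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
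\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The computational complexity of exact recovery on the general non-uniform Hypergraph Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study community detection in the non-uniform hypergraph stochastic block model with $N$ vertices, arbitrary positive probability tensors, and degrees of order $q\to\infty$. Exact recovery becomes possible at $q\asymp\log N$, but efficient algorithms were known to reach this threshold only when the expected adjacency matrix separates the communities. We classify all models by one integer $k_*\ge2$, the \emph{leap}. If $k_*=2$, the information-theoretic threshold and the optimal error exponent are attained in polynomial time. If $k_*\ge3$, they are attained in time $N^{O(1)}\exp(Nq^{-2/(k_*-2)+o(1)})$, which becomes polynomial at $q=N^{k_*/2-1+o(1)}$. The algorithm knows neither the tensors nor the number of communities. For every model with $k_*\ge3$ we prove a matching lower bound: polynomials of degree $cNq^{-2/(k_*-2)}$ cannot estimate the communities. We also give an average-case reduction from noisy sparse parity. Under the standard hardness hypothesis for that problem, the exponent $k_*/2-1$ is optimal among all polynomial-time algorithms, for models of bounded contrast whose community proportions satisfy an arithmetic condition.
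\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
In \emph{community detection} one observes a network on $V=[N]$ and estimates a hidden membership vector $y\in[K]^N$. The quality of an estimate $\widehat y$ is measured by the \emph{mismatch ratio}
\[
\err=N^{-1}\min_{\pi}|\{v:\widehat y_v\neq\pi(y_v)\}|,
\]
where $\pi$ runs over the permutations of $[K]$. We consider two goals.
\begin{enumerate}
\item Exact recovery (strong consistency): $\err=0$ with probability $1-o(1)$.
\item Almost exact recovery (weak consistency): $\err=o(1)$ with probability $1-o(1)$.
\end{enumerate}

For the stochastic block model on graphs with a fixed number of communities, exact recovery has a sharp threshold at logarithmic degree. Polynomial-time algorithms reach it \cite{ABH,MNS,AS1,YP}, even when the parameters are unknown \cite{AS2}. See \cite{Abbe} for a survey.

For the \emph{Hypergraph Stochastic Block Model} (HSBM), the threshold was found by Zhang and Tan \cite{ZT} for general uniform models and by Dumitriu and Wang \cite{DW} for general non-uniform ones. Both algorithms require \emph{center separation}: distinct communities must have distinct rows in the expected adjacency matrix. For graphs this is just identifiability. For hypergraphs it is a real restriction, because communities may differ only through interactions of three or more vertices. The first open problem in \cite[Section 7]{DW} asks whether the condition can be removed or weakened. A second question, from \cite[Section 6]{DW}, is whether $K$ can be estimated without an eigenvalue gap.

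We answer both questions as part of a classification of all models by an integer $k_*\geq 2$, their leap.
\begin{enumerate}
\item For every identifiable model, an algorithm that knows neither $K$ nor the tensors attains the information-theoretic threshold and the optimal error exponent (Theorems \ref{thm:weak} and \ref{thm:strong}). It takes polynomial time if $k_*=2$, and time $N^{O(1)}\exp(Nq^{-2/(k_*-2)+o(1)})$ at degree $q$ otherwise.
\item For every model with $k_*\ge3$, polynomials of degree $cNq^{-2/(k_*-2)}$ fail (Theorem \ref{thm:lowdeg}).
\item For a broad class of these models, polynomial-time recovery at degree $N^{k_*/2-1-\eps}$ would break noisy sparse parity (Theorem \ref{thm:hard}).
\end{enumerate}
Thus center separation can be weakened to $k_*=2$, and the lower bounds indicate that this is the limit for polynomial time at logarithmic degree.

\subsection{Non-uniform Hypergraph Stochastic Block Model}
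\begin{definition}[Non-uniform HSBM]\label{def:model}
Fix $K\ge2$, a probability vector $\alpha\in(0,1)^K$, and a finite set $\cL$ of integers $\ell\geq2$ with maximum $L$. For $\ell\in\cL$ fix a symmetric tensor $P^{(\ell)}:[K]^\ell\to(0,\infty)$. Let $q=q_N\to\infty$. The labels $y_v$ are i.i.d.\ with law $\alpha$. Given $y$, each $e\subset V$ of size $\ell\in\cL$ belongs to the hypergraph $\cH$ independently, with probability
\[
Q_e=\theta_\ell P^{(\ell)}(y_e),\qquad \theta_\ell=q\Big/\binom{N-1}{\ell-1}.
\]
We assume $\theta_\ell\max P^{(\ell)}\le1$ and write $A_e=\one\{e\in\cH\}$.
\end{definition}

For $a,b\in[K]$ and $t\in[0,1]$, with $Y\sim\alpha^{\otimes(\ell-1)}$, put
\[
\mathrm D_t(a,b)=\sum_{\ell\in\cL}\E\Big[tP^{(\ell)}(b,Y)+(1-t)P^{(\ell)}(a,Y)-P^{(\ell)}(b,Y)^tP^{(\ell)}(a,Y)^{1-t}\Big].
\]
The \emph{generalized Chernoff--Hellinger divergence} is $\GCH=\min_{a\ne b}\max_t\mathrm D_t(a,b)$. We always assume $\GCH>0$. This only says that no two communities have the same slice in every layer.

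The information-theoretic limits are known \cite[Section 1.2]{DW}. If $\GCH\, q\le(1-\eps)\log N$, every estimator fails at exact recovery with high probability and has $\E\,\err\ge\exp(-(1+o(1))\GCH\, q)$.

\subsection{The leap}
Suppose the labels are known up to a partition $\Pi$ of $[K]$, and write $[a]$ for the class of $a$. We can then single out $r$ vertices of a hyperedge and record only the classes of the others. For classes $\bC=(\cC_{r+1},\dots,\cC_\ell)$ of $\Pi$ this gives the symmetric tensor
\begin{equation}\label{eq:W}
W_{\ell,\bC}(a_1,\dots,a_r)=\sum_{b_{r+1}\in\cC_{r+1},\dots,b_\ell\in\cC_\ell}\alpha_{b_{r+1}}\cdots\alpha_{b_\ell}\,P^{(\ell)}(a_1,\dots,a_r,b_{r+1},\dots,b_\ell).
\end{equation}

\begin{definition}[Leap]\label{def:leap}
Let $k\ge2$. The partition $R_k\Pi$ puts $a$ and $b$ together if $[a]=[b]$ and
\[
W_{\ell,\bC}(a,\cdot)=W_{\ell,\bC}(b,\cdot)\quad\text{for all $\ell\in\cL$ and all $\bC$, with } r=\min(k,\ell).
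\]
We call $\Pi$ \emph{$k$-stable} if $R_k\Pi=\Pi$. Let $\Pi_k$ be the $k$-stable partition reached by iterating $R_k$ from the one-class partition. The \emph{leap} $k_*$ is the least $k\ge2$ for which all classes of $\Pi_k$ are singletons.
\end{definition}

The tensors \eqref{eq:W} for a smaller $r$ or a coarser $\Pi$ are linear images of those for a larger $r$ or a finer $\Pi$. Hence $\Pi_2,\Pi_3,\dots$ are successive refinements. Since $\GCH>0$, we have $k_*\le L$. Center separation implies that a single application of $R_2$ separates all communities, so it implies $k_*=2$.

\begin{example}\label{ex:leap}
For uniform labels $a\in\{\pm1\}$, the single layer $P^{(k)}=2+a_1\cdots a_k$ has leap $k$. For uniform labels $(s,t)\in\{\pm1\}^2$, consider
\[
P^{(2)}=2+s_1s_2,\qquad P^{(4)}=7+\sum_{I\subset[4],\,|I|=2}\ \prod_{i\in I}s_i\prod_{i\notin I}t_i.
\]
The first layer carries no information about $t$, and the second alone has leap $4$. Together they violate center separation but have leap $2$. Indeed, the first layer reveals $s$, and given $s_3,s_4$ the second yields $W=(7+s_3s_4t_1t_2)/4$.
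\end{example}

\subsection{Computational limits}
In both lower bounds we fix $k\ge3$ and a $(k-1)$-stable partition $\Pi$, such as $\Pi_{k-1}$. We reveal the classes $\bar y_v=[y_v]$ and show that nothing more can be learned. The first bound applies to every model.

\begin{theorem}[Low-degree lower bound]\label{thm:lowdeg}
Fix $m\ge1$ and let $f=f(y_1,\dots,y_m)\in[-1,1]$. There are $c_0,C>0$, depending only on $m$ and the model, such that the following holds for large $N$. Let $F$ be a polynomial in $(A_e)$ whose coefficients are arbitrary functions of $\bar y$. If $\deg F\le c_0Nq^{-2/(k-2)}$, then
\[
\E(F-f)^2\ge\E\big(\E[f\mid\bar y]-f\big)^2-CN^{-1/2}.
\]
\end{theorem}

Degree $D$ is the usual proxy for running time $\exp(\widetilde O(D))$, but this heuristic has counterexamples \cite{BHJK}. Our second bound concerns all efficient algorithms. It uses the hardness of sparse \emph{learning parity with noise} (LPN) \cite{Feige,Alek,DIJL}. For $p=2$ this is the noisy XOR conjecture; see \cite{BH} for a recent account. The \emph{weight} $|u|$ of a vector is its number of nonzero coordinates.

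\begin{hypothesis}[Sparse LPN over $\F_p$]\label{hyp:lpn}
Let $z$ be uniform in $\F_p^n$. A sample is a pair $(u,\ip uz+\xi)$, where $u$ is uniform among vectors of weight $t$, and $\xi$ is set to $0$ with probability $1/2$ and is uniform otherwise. For all fixed $t\ge3$ and $\delta>0$, polynomial-size circuits have advantage $o(1)$ in distinguishing $\lfloor n^{t/2-\delta}\rfloor$ such samples from samples with independent uniform right-hand sides. We call these the planted and null cases.
\end{hypothesis}

\begin{assumption}\label{ass:hard}
There is a prime power $M=p^d$ such that
\begin{enumerate}
\item[(a)] $M\alpha_a/\alpha([a])$ is an integer for every $a\in[K]$;
\item[(b)] $\max P^{(\ell)}\le(1+\frac14M^{-\ell/2})\min P^{(\ell)}$ for every $\ell\in\cL$ with $\ell\ge k$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Hardness for all efficient algorithms]\label{thm:hard}
Suppose Assumption \ref{ass:hard} and Hypothesis \ref{hyp:lpn} for the same $p$, and let $q\le N^{k/2-1-\eps}$ for a fixed $\eps>0$. If a polynomial-time algorithm maps $(\cH,\bar y)$ to a set $U\subset V$, then for every $a\in[K]$,
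\begin{equation}\label{eq:nocorr}
\frac1N\sum_{v\in U}\big(\one\{y_v=a\}-\P(y_v=a\mid\bar y_v)\big)\longrightarrow0\quad\text{in probability}.
\end{equation}
Consequently every polynomial-time estimator has $\err\ge1-\sum_{\cC\in\Pi}\max_{a\in\cC}\alpha_a-o(1)$ with high probability.
\end{theorem}

Condition (a) holds with $M=2$ for two equal communities. Binary XOR suffices whenever the proportions within each class are dyadic. Condition (b) restricts the contrast of the tensors but not their shape. Adding a large constant to all entries enforces (b) and changes none of the partitions $\Pi_k$.

\subsection{Agnostic partition}
The algorithm receives $\cH$ and an integer $k\geq2$. We describe it as if $q$ were known, and remove this in Section \ref{sec:unknown}. Put $\gamma=1/\log q$. Move each hyperedge independently with probability $\gamma$ to a \emph{pilot} hypergraph $\cH_0$, and order its vertices uniformly at random. The remaining hyperedges form $\cH_1$.

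\subsubsection{Stage I}
This stage carries out the iteration of Definition \ref{def:leap} on the data. Given a coloring $\sigma$ of $V$, a layer $\ell$, $r=\min(k,\ell)$ and colors $\bC=(\cC_{r+1},\dots,\cC_\ell)$, define a tensor on $V^r$ by
\begin{equation}\label{eq:X}
X^\sigma_{\ell,\bC}(v_1,\dots,v_r)=\frac{\ell!}{\gamma\theta_\ell N^{\ell-r}}\,\big|\{(v_{r+1},\dots,v_\ell):(v_1,\dots,v_\ell)\in\cH_0,\ \sigma_{v_j}=\cC_j\text{ for }j>r\}\big|.
\end{equation}
We denoise it with the level-$D$ sum-of-squares norm $\|\cdot\|_D$, defined in \eqref{eq:norm}. We take $D=4$ if $k=2$, and otherwise
\begin{equation}\label{eq:D}
D=\max\big\{2k,\ \lceil N(q^{-1}\log^3q)^{2/(k-2)}\rceil\big\}.
\end{equation}

\begin{algorithm}[h]
\caption{\textbf{Iterated splitting}}\label{alg:one}
\KwData{$\cH_0$, $k$}
Let $\sigma$ be constant and $\eps\leftarrow\eps_0:=(\log q)^{-1/9}$\;
\Repeat{the number of colors did not increase}{
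For each $(\ell,\bC)$, let $B_{\ell,\bC}$ minimize $\|B\|_{\rm F}$ subject to $\|B-X^\sigma_{\ell,\bC}\|_D\le\eps N^r$\;
Let $b_v$ concatenate the basis vector indexed by $\sigma_v$ and all slices $N^{-(r-1)/2}B_{\ell,\bC}(v,\cdot)$\;
Mark all vertices as unassigned\;
\While{some $u$ has at least $\eps^{1/4}N$ unassigned $v$ with $\|b_v-b_u\|_2\le2\eps^{1/4}$}{
Give a new color to all unassigned $v$ with $\|b_v-b_u\|_2\le4\eps^{1/4}$\;}
Give the remaining vertices the first new color. Let $\sigma$ be the new coloring and $\eps\leftarrow\eps^{1/3}$\;}
\KwResult{$\sigma$, and its number of colors $\widehat K$}
\end{algorithm}

\begin{theorem}[Agnostic weak consistency]\label{thm:weak}
For every model and every $k\ge2$, with high probability, Algorithm \ref{alg:one} returns $|\Pi_k|$ colors, which agree with the $\Pi_k$-classes of all but $o(N)$ vertices. Its running time is polynomial if $k=2$ or $q\ge N^{k/2-1}\log^4N$. For $k\ge3$ and any $q\to\infty$ it is at most
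\[
N^{O(1)}\exp\big(O(Nq^{-2/(k-2)}\log^7q)\big).
\]
\end{theorem}

\subsubsection{Stage II}
The second stage is one round of local likelihood maximization on the unused hyperedges.

\begin{algorithm}[h]
\caption{\textbf{Agnostic refinement}}\label{alg:two}
\KwData{$\cH_0$, $\cH_1$, $\sigma:V\to[\widehat K]$}
Let $\widehat P^{(\ell)}(a_1,\dots,a_\ell)$ be the number of ordered pilot hyperedges colored $(a_1,\dots,a_\ell)$, multiplied by $\ell!/(\gamma\theta_\ell\prod_i|\sigma^{-1}(a_i)|)$\;
For each $v$, let $\widehat y_v$ maximize over $a\in[\widehat K]$ the score
\[
S_v(a)=\sum_{\ell\in\cL}\ \sum_{e\ni v,\,|e|=\ell}\Big[\one\{e\in\cH_1\}\log\widehat P^{(\ell)}(a,\sigma_{e\setminus v})-\theta_\ell\widehat P^{(\ell)}(a,\sigma_{e\setminus v})\Big].
\]

\KwResult{$\widehat y$}
\end{algorithm}

\begin{theorem}[Agnostic optimality]\label{thm:strong}
If $k\ge k_*$, then with high probability Algorithms \ref{alg:one} and \ref{alg:two} return $\widehat K=K$ and
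\[
\err\le\exp(-(1-o(1))\GCH\, q).
\]
In particular, they achieve exact recovery if $\GCH\, q\ge(1+\eps)\log N$ for a fixed $\eps>0$.
\end{theorem}

\subsection{The dichotomy}
Take $k=k_*$ in these theorems, and $\Pi=\Pi_{k_*-1}$ in the lower bounds. This partition has a class containing two communities, which gives the following.

\begin{corollary}\label{cor:main}
Suppose $\GCH\, q\ge(1+\eps)\log N$ for a fixed $\eps>0$.
\begin{enumerate}
\item[(1)] If $k_*=2$, exact recovery is achievable in polynomial time.
\item[(2)] If $k_*\ge3$, it is achievable in time $N^{O(1)}\exp(Nq^{-2/(k_*-2)+o(1)})$, and in polynomial time once $q\ge N^{k_*/2-1}\log^4N$. No polynomial of degree $c_0Nq^{-2/(k_*-2)}$ estimates $\one\{y_1=y_2\}$ with vanishing mean squared error.
\item[(3)] If $k_*\ge3$ and Assumption \ref{ass:hard} and Hypothesis \ref{hyp:lpn} hold, no polynomial-time algorithm is even weakly consistent for $q\le N^{k_*/2-1-\eps}$.
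\end{enumerate}
\end{corollary}

At the exact recovery threshold our running time is therefore either polynomial or $\exp(N/(\log N)^{2/(k_*-2)-o(1)})$. The theorems also describe the intermediate densities. If $N^{k/2-1+\eps}\le q\le N^{(k-1)/2-\eps}$, polynomial time recovers $\Pi_k$. In the sense of Theorems \ref{thm:lowdeg} and \ref{thm:hard}, applied with $k+1$, it recovers nothing else.

\subsection{Related literature}
\subsubsection{Hypergraphs}
Exact recovery in symmetric or otherwise restricted uniform models was studied in \cite{KBG,CLW,GJ}. Weak recovery in non-uniform models of bounded degree is treated in \cite{FSZ}. Table \ref{tab:lit} compares the results for general models.

\begin{table}[h]
\centering\small
\caption{Exact recovery at the threshold in general block models}\label{tab:lit}
\begin{tabular}{|c|c|c|c|c|}
\hline
& Models & Unknown tensors & Unknown $K$ & Hardness\\\hline
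\cite{AS2} & graphs & yes & yes & no gap\\\hline
\cite{ZT} & uniform, separated centers & no & no & none\\\hline
\cite{DW} & non-uniform, separated centers & yes & with eigenvalue gap & none\\\hline
Here & all of Definition \ref{def:model} & yes & yes & Theorems \ref{thm:lowdeg}, \ref{thm:hard}\\\hline
\end{tabular}
\end{table}

\subsubsection{Random constraint satisfaction}
The closest precedent for the leap is the \emph{distribution complexity} of Feldman, Perkins and Vempala \cite{FPV} for planted Boolean problems with random literals. Basu, Hsieh, Lin and Manohar \cite{BHLM} solve those problems at the trade-off between time and density known for refutation \cite{RRS}. Noisy XOR itself is studied more precisely in \cite{Mao,SH}, and refutation without literals in \cite{CDX}. In the Boolean setting one nonzero Fourier coefficient determines the assignment up to sign. With more labels, communities can be revealed in stages, as in Example \ref{ex:leap}. We borrow the word ``leap'' from a similar phenomenon in learning theory \cite{ABM}. The iteration itself is a form of color refinement.

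\subsection{Contributions}
\subsubsection{Lower bounds}
The low-degree framework for estimation is due to Schramm and Wein \cite{SW}, and the use of a dual certificate to Sohn and Wein \cite{SoW}. The bounds in \cite{SoW,FS} reach degree $N^\delta$ for related models. At the exact recovery threshold we need degree $N/\mathrm{polylog}\,N$. We obtain it from an expansion that uses each vertex at most once (Lemma \ref{lem:expand}), and so avoids the factorial growth of cumulants.

The reduction must produce several different functions of one label from parities of independent coordinates. We attach to each vertex a constant-weight code of linear forms in the secret (Lemma \ref{lem:block}), which preserves the exponent $k/2$. Writing a sample as a sum of vectors from a fixed list is an idea from \cite{BBTV}. Lowering the weight by subtracting colliding samples is the resolution technique of \cite{BH}.

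\subsubsection{Algorithms}
The link between sum-of-squares norms, symmetrization and XOR refutation is due to Barak and Moitra \cite{BM}. Grothendieck's inequality was brought to community detection in \cite{GV}. Our concentration bound uses Kikuchi matrices \cite{WEM} and pruning \cite{GKM,HKM}; we prove the form we need, whose logarithmic loss depends on $q$ and not on $N$. Sample splitting followed by a local test follows \cite{ABH,AS1}. What we add is the iteration over partitions, with a denoising step that needs no rank or eigenvalue information.

\subsection{Notation and preliminaries}
Constants $c,C>0$ depend only on the fixed parameters and may change from line to line. ``With high probability'' means with probability $1-o(1)$. Note that $\log q\le C\log N$. We call $y$ \emph{typical} if each community $a$ has size within $N^{2/3}$ of $\alpha_aN$. This holds with high probability.

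A \emph{pseudo-expectation} of level $D$ on a Boolean cube is a linear functional $\pE$ on the functions of degree at most $2D$, with $\pE1=1$ and $\pE g^2\ge0$ whenever $\deg g\le D$. For a tensor $T$ on $V^r$ and $D\ge r$, let
\begin{equation}\label{eq:norm}
\|T\|_D=\max_{\pE}\ \pE\sum_{v_1,\dots,v_r}T(v_1,\dots,v_r)\,x^{(1)}_{v_1}\cdots x^{(r)}_{v_r},\qquad x\in\{\pm1\}^{rN}.
\end{equation}
This is a norm. By multilinearity and $|\pE x^I|\le1$,
\begin{equation}\label{eq:sandwich}
|\ip T{u_1\otimes\dots\otimes u_r}|\le\|T\|_D\le\sum|T(v_1,\dots,v_r)|\qquad\text{for all }u_i\in[-1,1]^N.
\end{equation}
The minimization in Algorithm \ref{alg:one} is a semidefinite program of size $(ekN/D)^{O(D)}$. An additive error $O(1)$ in solving it is harmless. We also ignore the rounding of sampling probabilities to $\mathrm{poly}(N)$ bits.

\subsection{Organization}
Section \ref{sec:limits} proves Theorems \ref{thm:lowdeg} and \ref{thm:hard}. Sections \ref{sec:one} and \ref{sec:two} prove Theorems \ref{thm:weak} and \ref{thm:strong}. Section \ref{sec:end} lists open problems. The lemmas and the concentration bound are proved in the appendices.

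\section{Computational limits}\label{sec:limits}
Throughout this section $k\ge3$ and $\Pi$ is $(k-1)$-stable. The proofs of the lemmas are in Appendix \ref{app:limits}. Stability is used only through the next fact.

\begin{lemma}\label{lem:quiet}
If $S\subset e$ and $|S|<k$, then $\E[Q_e\mid y_S,\bar y]=\bar Q_e:=\E[Q_e\mid\bar y]$.
\end{lemma}

\subsection{Low-degree lower bound}
In this subsection we condition on $\bar y$. The labels remain independent, and all bounds are uniform in $\bar y$. By Lemma \ref{lem:quiet}, the Hoeffding decomposition of $Q_e$ has the form
\[
Q_e-\bar Q_e=\sum_{S\subset e,\ |S|\ge k}\Delta_{e,S},\qquad|\Delta_{e,S}|\le C\theta_{|e|},
\]
where $\Delta_{e,S}$ depends only on $y_S$ and has mean zero in each $y_v$, $v\in S$. Likewise $f-\E f$ is a sum of fewer than $2^m$ bounded components. Fix one of them, $g$. It depends on $y_{S_0}$ for some nonempty $S_0\subset[m]$ and has mean zero in each of these labels.

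A \emph{diagram} $H$ is a set of pairs $(e,S)$ as above with distinct $e$'s. A vertex is \emph{lonely} in $H$ if it lies in exactly one member of the list formed by $S_0$ and the sets $S$, $(e,S)\in H$. A diagram is \emph{closed} if it has no lonely vertex. Introduce commuting formal variables $\tau_e$ with $\tau_e^2=0$, and set
\[
Z=\prod_e\big(1+\tau_e(Q_e-\bar Q_e)\big),\qquad T_H=g\prod_{(e,S)\in H}\tau_e\Delta_{e,S}.
\]

\begin{lemma}[Stopped expansion]\label{lem:expand}
For every $D$ there are integers $n_H$ with $|n_H|\le L^{|H|}$ such that, modulo monomials of degree greater than $D$ in $\tau$,
\[
\E[gZ]\equiv\sum_{H\text{ closed},\ |H|\le D}n_H\,\E[T_HZ].
\]
\end{lemma}

\begin{lemma}\label{lem:count}
For $1\le h\le N/L$,
\[
\sum_{H\text{ closed},\ |H|=h}\ \prod_{(e,S)\in H}\theta_{|e|}\le(h/N)^{1/2}\big(Cq(h/N)^{k/2-1}\big)^h.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lowdeg}]
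Let $D=\lfloor c_0Nq^{-2/(k-2)}\rfloor$ with $c_0\le1/L$. The case $D=0$ is trivial. Otherwise $q\le N^{k/2-1}$, so $Q_e(1-Q_e)\ge c\theta_{|e|}$ whenever $|e|\ge k$. Define
\[
\Psi=\sum_{H\text{ closed},\ |H|\le D}n_H\,g\prod_{(e,S)\in H}\Delta_{e,S}\frac{A_e-Q_e}{Q_e(1-Q_e)}.
\]
The polynomials of degree at most $D$ are spanned by $\phi_B=\prod_{e\in B}(A_e-\bar Q_e)$ with $|B|\le D$. Given $y$, the factor $A_e-\bar Q_e$ has mean $Q_e-\bar Q_e$, the factor $(A_e-Q_e)/(Q_e(1-Q_e))$ has mean $0$, and their product has mean $1$. So $\E[g\phi_B]$ and $\E[\Psi\phi_B]$ are the coefficients of $\prod_{e\in B}\tau_e$ on the two sides of Lemma \ref{lem:expand}. Therefore
\[
\E[gF]=\E[\Psi F]\le(\E\Psi^2)^{1/2}(\E F^2)^{1/2}\qquad\text{whenever }\deg F\le D.
\]

Terms of $\Psi$ with different sets of hyperedges are orthogonal. At most $2^{Lh}$ diagrams share a given set of $h$ hyperedges, and the empty diagram is not closed. By Cauchy--Schwarz and Lemma \ref{lem:count},
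\[
\E\Psi^2\le\sum_{h=1}^DC^h\sum_{H\text{ closed},\,|H|=h}\ \prod_{(e,S)\in H}\theta_{|e|}\le\sum_{h=1}^D(h/N)^{1/2}\big(Cq(D/N)^{k/2-1}\big)^h\le CN^{-1/2},
\]
provided $c_0$ is small enough.

Put $f'=f-\E f$ and $F'=F-\E f$. Summing over the components $g$ gives $\E[f'F']\le\eta(\E F'^2)^{1/2}$ with $\eta^2=CN^{-1/2}$. Hence $\E(F'-f')^2\ge\E f'^2-\eta^2$. Averaging over $\bar y$ finishes the proof.
\end{proof}

\subsection{Reduction from sparse LPN}
Let $\chi(\beta)=\exp(2\pi i\beta/p)$. We first turn sparse equations in scalars into equations in vectors.

\begin{lemma}[Block equations]\label{lem:block}
Fix $d\ge1$, $R\ge3$ and $\eps'>0$. There are $t\ge3$, $\delta>0$, $n=N^{\Theta(1)}$ and a polynomial-size randomized circuit with the following property. Given an instance as in Hypothesis \ref{hyp:lpn}, it outputs a list of values $\beta\in\F_p$ for each \emph{request}
\[
(v_1,\dots,v_r;\omega_1,\dots,\omega_r)\in V^r\times(\F_p^d\setminus\{0\})^r,\qquad3\le r\le R.
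\]
Up to $o(1)$ in total variation, the list lengths are independent $\mathrm{Poisson}(N^{-r/2-\eps'})$ variables and the values are as follows.
\begin{enumerate}
\item In the planted case, $\beta=\sum_i\ip{\omega_i}{x_{v_i}}+\xi$. The $x_v\in\F_p^d$ are i.i.d.\ uniform, and the noises are independent with $\E\chi(\xi)=1/4$.
\item In the null case, the values are independent and uniform.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We may assume $\eps\le1/2$. Apply Lemma \ref{lem:block} with $R=\max(L,3)$ and $\eps'=\eps/2$, and treat its description of the lists as exact.

\emph{Labels.} Sample $\bar y$ from its law. By Assumption \ref{ass:hard}(a), each class $\cC$ admits a map $\varphi_\cC:\F_p^d\to\cC$ carrying the uniform law to $\alpha(\cdot\mid\cC)$. In the planted case the labels $y_v=\varphi_{\bar y_v}(x_v)$ are i.i.d.\ with law $\alpha$. The circuit does not know them.

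\emph{Hyperedges.} For $|e|=\ell$, take the Fourier expansion in $x_e$:
\[
P^{(\ell)}(y_e)=\bar P_e+\sum_{\omega\in(\F_p^d)^e\setminus\{0\}}\kappa_e(\omega)\,\chi\Big(\sum_{v\in e}\ip{\omega_v}{x_v}\Big).
\]
The coefficients depend only on $\bar y_e$. By Lemma \ref{lem:quiet}, $\kappa_e(\omega)=0$ unless at least $k$ of the $\omega_v$ are nonzero. Let $\Lambda_e=\sum_\omega|\kappa_e(\omega)|$. If $\Lambda_e=0$, include $e$ with probability $\theta_\ell\bar P_e$. Otherwise $\ell\ge k$, so $\theta_\ell=o(1)$. Parseval's identity and Assumption \ref{ass:hard}(b) then give
\begin{equation}\label{eq:Lambda}
4\Lambda_e\le4M^{\ell/2}(\max P^{(\ell)}-\min P^{(\ell)})\le\min P^{(\ell)}\le\bar P_e.
\end{equation}
Define $\nu_\ell\le C\theta_\ell$ by $1-\exp(-\nu_\ell)=2\theta_\ell\max P^{(\ell)}$.

By splitting the Poisson lists, give each pair $(e,\omega)$ its own list of mean length $\nu_\ell|\kappa_e(\omega)|/\Lambda_e$. It is taken from the request formed by the nonzero coordinates of $\omega$, in increasing order of vertices. A request of order $r\ge k$ has to supply a total mean of at most
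\[
C\sum_\ell N^{\ell-r}\theta_\ell\le CqN^{1-r}\le CN^{-r/2-\eps}\le\tfrac12N^{-r/2-\eps'}.
\]
So the splitting is possible. It also leaves room for an independent \emph{test list} of mean length $N^{-2}$ for every request of order $3$.

If the lists of $e$ are all empty, omit $e$. Otherwise pick one of their values $\beta$ uniformly, say from the list of $\omega$, and include $e$ with probability
\[
\frac1{2\max P^{(\ell)}}\Big(\bar P_e+4\Lambda_e\,\mathrm{Re}\Big[\frac{\kappa_e(\omega)}{|\kappa_e(\omega)|}\chi(\beta)\Big]\Big).
\]
By \eqref{eq:Lambda} this lies in $[0,1]$. The frequency $\omega$ is picked with probability $|\kappa_e(\omega)|/\Lambda_e$, and $\E\chi(\xi)=1/4$. So in the planted case, given $(x,\bar y)$, the hyperedges are independent with probabilities $\theta_\ell P^{(\ell)}(y_e)$. We have produced the HSBM.

\emph{The test.} Suppose \eqref{eq:nocorr} fails. Then for some $a$, some $\eta>0$ and infinitely many $N$, its left side exceeds $\eta$ in absolute value with probability at least $\eta$. Replace $U$ by $U\cap\{v:\bar y_v=[a]\}$, which does not change the sum. On this event, the Fourier expansion of $\one\{\varphi_{[a]}(\cdot)=a\}$ yields $\omega\in\F_p^d\setminus\{0\}$ with
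\[
\Big|\sum_{v\in U}\chi(\ip\omega{x_v})\Big|\ge\eta N/M.
\]
Let $\Theta_\omega$ be the sum of $\chi(\beta)$ over the test lists of all requests $(v_1,v_2,v_3;\omega,\omega,\omega)$ with $v_i\in U$. Given $(x,U)$, its variance is at most $N$ and its mean is
\[
\frac1{4N^2}\Big(\sum_{v\in U}\chi(\ip\omega{x_v})\Big)^3.
\]
In the null case its mean given $U$ is $0$, with the same variance bound. Thus $\max_\omega|\Theta_\omega|>N^{2/3}$ has probability at least $\eta-o(1)$ in the planted case and $o(1)$ in the null case. This contradicts Hypothesis \ref{hyp:lpn}.

\emph{Mismatch.} Apply \eqref{eq:nocorr} to the sets $\{v:\widehat y_v=b\}$. For every permutation $\pi$, with high probability the fraction of correct labels is
\[
\sum_a\frac{\alpha_a}{\alpha([a])}\cdot\frac{|\{v:\widehat y_v=\pi(a),\ \bar y_v=[a]\}|}N+o(1)\le\sum_{\cC\in\Pi}\max_{a\in\cC}\alpha_a+o(1).\qedhere
\]
\end{proof}

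\section{Stage I: Weak consistency by iterated splitting}\label{sec:one}
\subsection{Concentration inequalities}
The following bound is proved in Appendix \ref{app:conc}.

\begin{theorem}\label{thm:conc}
Take a Poisson process on $V^r$ with uniform intensity and total mean $N\lambda$. Give its points independent uniform signs $\xi_e$, and let $T=\sum_e\xi_e\delta_e$, where $\delta_e$ is the indicator tensor of $e$. Let $2r\le D\le N$ and $\rho=D/N$.
\begin{enumerate}
\item[(1)] If $r=2$, then $\E\|T\|_D\le CN\lambda^{1/2}$.
\item[(2)] If $r\ge3$ and $\Gamma:=\lambda\rho^{r/2-1}\ge1$, then $\E\|T\|_D\le CN\lambda\,(\Gamma^{-1}\log(2/\rho))^{1/8}$.
\end{enumerate}
\end{theorem}

\subsection{Proof of weak consistency}
Say that a coloring is \emph{$\delta$-close} to $\Pi$ if its colors can be identified with the classes of $\Pi$ so that $\sigma_v=[y_v]$ for all but $\delta N$ vertices. Write $W\circ y$ for the tensor $(v_1,\dots,v_r)\mapsto W(y_{v_1},\dots,y_{v_r})$. The next two lemmas are proved in Appendix \ref{app:one}.

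\begin{lemma}\label{lem:feasible}
With high probability, $y$ is typical and the following hold.
\begin{enumerate}
\item[(a)] Every $U\subset V$ meets at most $C(\gamma q|U|+N)$ pilot hyperedges.
\item[(b)] For every $\Pi$, every $\delta$, every $\sigma$ that is $\delta$-close to $\Pi$, and every $(\ell,\bC)$,
\[
\|X^\sigma_{\ell,\bC}-W_{\ell,\bC}\circ y\|_D\le(\eps_0/2+C\delta)N^r.
\]
\end{enumerate}
\end{lemma}

Part (b) is uniform in $\sigma$, so all rounds can use the same pilot hypergraph.

\begin{lemma}[One round]\label{lem:round}
Work on the event of Lemma \ref{lem:feasible}, with $N$ large. Suppose a round of Algorithm \ref{alg:one} starts with $\eps_0\le\eps=o(1)$ and a coloring that is $o(\eps)$-close to $\Pi$. Then it ends with a coloring that is $C\eps^{1/2}$-close to $R_k\Pi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The initial coloring is $0$-close to the one-class partition. Since $\eps^{1/2}=o(\eps^{1/3})$, Lemma \ref{lem:round} applies to any bounded number of consecutive rounds. The number of colors increases exactly when $R_k\Pi\ne\Pi$. Hence the algorithm stops within $K$ rounds, at a coloring that is $o(1)$-close to $\Pi_k$.

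On this event it solves $O(1)$ programs of size $(ekN/D)^{O(D)}$. This size is polynomial when $D=2k$, which covers $k=2$ and $q\ge N^{k/2-1}\log^4N$. Otherwise \eqref{eq:D} gives $D\log(ekN/D)\le CNq^{-2/(k-2)}\log^7q$.
\end{proof}

\section{Stage II: Agnostic refinement}\label{sec:two}
\subsection{Proof of optimality}
\begin{proof}[Proof of Theorem \ref{thm:strong}]
By Theorem \ref{thm:weak}, $\widehat K=K$ and, after relabeling, $\sigma$ differs from $y$ on $o(N)$ vertices. If $\widehat P^{(\ell)}$ were computed with $y$ in place of $\sigma$, it would converge to $P^{(\ell)}$ by Chebyshev's inequality. The counts involved have order $\gamma qN$. By Lemma \ref{lem:feasible}(a), using $\sigma$ changes them by $o(\gamma qN)$. So $\widehat P^{(\ell)}=P^{(\ell)}+o(1)$. Moreover $\gamma\ge c/\log N$, so by Chernoff's bound every vertex lies in at most $2\gamma\binom{N-1}{\ell-1}=o(N^{\ell-1})$ pilot hyperedges of size $\ell$.

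These properties hold with high probability and depend only on $(y,\cH_0)$. Condition on such a pair, with $y$ typical. The events $\{e\in\cH_1\}$ are then independent. Their probabilities are $Q_e'=0$ for $e\in\cH_0$, and otherwise
\[
Q_e'=\frac{(1-\gamma)Q_e}{1-\gamma Q_e}=(1+o(1))Q_e.
\]
Let $y_v=a\ne b$, and abbreviate $\widehat P_a=\widehat P^{(|e|)}(a,\sigma_{e\setminus v})$ and $P_a=P^{(|e|)}(a,y_{e\setminus v})$. For $t\in[0,1]$, Markov's inequality applied to $\exp(t(S_v(b)-S_v(a)))$ gives
\[
\log\P\big(S_v(b)\ge S_v(a)\big)\le\sum_{e\ni v}\Big[Q_e'\big((\widehat P_b/\widehat P_a)^t-1\big)-t\theta_{|e|}(\widehat P_b-\widehat P_a)\Big].
\]
Each summand in layer $\ell$ is $O(\theta_\ell)$. Only $o(N^{\ell-1})$ of these sets $e$ lie in $\cH_0$ or contain a miscolored vertex other than $v$. For all the others the summand equals
\[
-\theta_\ell\big(tP_b+(1-t)P_a-P_b^tP_a^{1-t}+o(1)\big).
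\]
Since $y$ is typical, the sum is $-q(\mathrm D_t(a,b)+o(1))$, uniformly in $v$. Optimize over $t$ and sum over $b$. The conditional expectation of $\err$ is then at most $K\exp(-(\GCH-o(1))q)$. Markov's inequality, with an extra factor $\exp(\sqrt q)$, gives the stated bound. If $\GCH\, q\ge(1+\eps)\log N$, that bound is below $1/N$, so $\err=0$.
\end{proof}

\subsection{Unknown density}\label{sec:unknown}
Run the algorithms with the power of two nearest to $|\cH|/N$ in place of $q$. The ratio $|\cH|/(Nq)$ converges in probability to a positive constant. So with high probability the chosen value is one of two deterministic numbers $q'\asymp q$. Replacing $(q,P^{(\ell)})$ by $(q',qP^{(\ell)}/q')$ changes neither the model, nor the partitions $\Pi_k$, nor $\GCH\, q$. Our estimates are uniform under such bounded rescalings, and a union bound over the two values completes the argument.

\section{Concluding remarks}\label{sec:end}
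For every non-uniform HSBM, the leap determines both the running time of our algorithm and the degree up to which polynomials fail, and the two exponents agree. Three questions remain.

First, the lower bound against all efficient algorithms is proved only under Assumption \ref{ass:hard}. Removing it seems to need more than mixtures of linear equations. Some condition is necessary if zero entries are allowed, since $P^{(3)}=1+a_1a_2a_3$ is solved by Gaussian elimination.

Second, the logarithm of our running time exceeds the degree bound by a power of $\log q$. We have not tried to optimize this power.

Third, we gave all layers the same order of density. When the densities differ, each layer should support its own order $r$ in \eqref{eq:W}. It would be interesting to find the optimal agnostic error in that setting.

\appendix
\section{The Kikuchi approach and proof of concentration}\label{app:conc}
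\begin{proof}[Proof of Theorem \ref{thm:conc}]
For $r=2$, the numbers $\pE[x_u^{(1)}x_v^{(2)}]$ are inner products of unit vectors. Grothendieck's inequality bounds $\|T\|_D$ by $C\max x^\top Tx'$ over $x,x'\in\{\pm1\}^N$. Given $m$ points, this is a maximum of $4^N$ sums of $m$ independent signs. Its mean is at most $C\sqrt{mN}$, which proves (1). For (2), put $s=r-1$.

\emph{Step 1: decoupling.} Call the first coordinate of a point $e$ its \emph{head}, and let $x^e=\prod_{j=2}^rx^{(j)}_{e_j}$. Let $g_v=\sum\xi_ex^e$, summed over the points with head $v$. By Cauchy--Schwarz, $(\pE\sum_vx_v^{(1)}g_v)^2\le N\sum_v\pE g_v^2$.

Color the points red or blue independently and uniformly. A \emph{pair} is a red point $e$ and a blue point $e'$ with the same head. Let $G=\sum_{\rm pairs}\xi_e\xi_{e'}x^ex^{e'}$. The off-diagonal part of $\sum_vg_v^2$ is four times the average of $G$ over the colors. By convexity,
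\begin{equation}\label{eq:dec}
\E\|T\|_D^2\le N\big(N\lambda+4\,\E\max_{\pE}\pE G\big).
\end{equation}
The two colors form independent Poisson processes, and the expected number of pairs is $N\lambda^2/4$.

\emph{Step 2: the matrix.} Let $\Omega$ consist of a red and a blue copy of each variable $x_v^{(j)}$, $2\le j\le r$, so $|\Omega|=2sN$. For $S\subset\Omega$, let $x^S$ be the product of the underlying variables. Rows and columns will be indexed by the $n_0=\binom{2sN}D$ subsets of size $D$.

A pair determines $s$ red and $s$ blue elements of $\Omega$. Let $F^+$ consist of the first $\lceil s/2\rceil$ red and the first $\lfloor s/2\rfloor$ blue ones, and let $F^-$ be the other $s$. For each $R\subset\Omega\setminus(F^+\cup F^-)$ of size $D-s$, the pair has an \emph{entry} in row $S=R\cup F^+$ and column $S'=R\cup F^-$. Note that $x^Sx^{S'}=x^ex^{e'}$. Each pair has
\[
n_1=\binom{2sN-2s}{D-s}\ge c\rho^sn_0
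\]
entries, with at most one in any row or column.

\emph{Step 3: pruning.} The \emph{total row degree} of an entry is the number of entries, of all pairs, in its row. Its \emph{local row degree} counts only those with the same red point. Column degrees are defined in the same way.

Fix a pair $(e,e')$ and one of its entries, in row $S$. By the Mecke formula (Lemma \ref{lem:tools}(b)), we may treat the other points as unconditioned Poisson processes. A pair with an entry in row $S$ has $F^+\subset S$, and each coordinate of a uniform point falls in $S$ with probability at most $\rho$. So the expected number of other such pairs is at most
\begin{itemize}
\item $\lambda\rho^{\lfloor s/2\rfloor}\le\Gamma$ among those containing $e$, and likewise among those containing $e'$;
\item $N\lambda^2\rho^s=D\Gamma^2$ among those containing neither.
\end{itemize}
The same holds for columns. Hence the local degrees have mean at most $2\Gamma$, and the total degrees have mean at most $4D\Gamma^2$.

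Let $\eta>0$. Call an entry \emph{bad} if one of its local degrees exceeds $\Gamma/\eta$ or one of its total degrees exceeds $D\Gamma^2/\eta$. This has probability at most $12\eta$. Discard every pair for which more than half of the entries are bad. The expected number of discarded pairs is at most $6\eta N\lambda^2$, and each contributes at most $1$ to $\pE G$. For each remaining pair, keep exactly $\lceil n_1/2\rceil$ entries that are not bad. These choices do not involve the signs.

\emph{Step 4: the norm.} Let $B_e$ be the sum of the matrix units of the kept entries with red point $e$, each multiplied by its blue sign $\xi_{e'}$. Put $B=\sum_e\xi_eB_e$ and $\psi=(x^S)_{|S|=D}$. The part $G'$ of $G$ coming from the remaining pairs satisfies
\[
\lceil n_1/2\rceil\,\pE G'=\pE[\psi^\top B\psi]\le n_0\|B\|.
\]
Every absolute row sum of $\sum_eB_eB_e^\top$ or $\sum_eB_e^\top B_e$ is at most the total degree bound times the local degree bound, which is $D\Gamma^3/\eta^2$. Also $\log(2n_0)\le CD\log(2/\rho)$. Apply Lemma \ref{lem:tools}(a) to the red signs, and use $D\Gamma^2=N\lambda^2\rho^s$:
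\[
\E\max_{\pE}\pE G'\le C\rho^{-s}\eta^{-1}D\Gamma^{3/2}\log^{1/2}(2/\rho)=CN\lambda^2\eta^{-1}\big(\Gamma^{-1}\log(2/\rho)\big)^{1/2}.
\]
Choose $\eta=(\Gamma^{-1}\log(2/\rho))^{1/4}$. Then $\E\max\pE G\le C\eta N\lambda^2$. Since $1/\lambda\le1/\Gamma\le C\eta$, \eqref{eq:dec} gives $\E\|T\|_D^2\le C\eta N^2\lambda^2$.
\end{proof}

\section{Proofs in Section \ref{sec:limits}}\label{app:limits}
\begin{proof}[Proof of Lemma \ref{lem:quiet}]
By the tower property it suffices to treat $|S|=\min(k-1,\ell)$, where $\ell=|e|$. Let $\bC$ list the classes of the vertices in $e\setminus S$. The conditional expectation equals $\theta_\ell W_{\ell,\bC}(y_S)/\prod_j\alpha(\cC_j)$. By stability, $W_{\ell,\bC}$ depends on its first argument only through its class. By symmetry this holds for every argument. So the expectation is a function of $\bar y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
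Because $\tau_e^2=0$, we have $Z=\prod_{(e,S)}(1+\tau_e\Delta_{e,S})$, and for every vertex $v$,
\[
Z\prod_{(e,S):\,v\in S}(1-\tau_e\Delta_{e,S})=\prod_{(e,S):\,v\notin S}(1+\tau_e\Delta_{e,S}).
\]
The right side does not depend on $y_v$. If $v$ is lonely in $H$, then $T_H$ has mean zero in $y_v$. Multiplying by $T_H$, taking expectations and expanding gives
\begin{equation}\label{eq:pivot}
\E[T_HZ]=\sum_{J\ne\emptyset}(-1)^{|J|+1}\E[T_{H\cup J}Z].
\end{equation}
Here $J$ runs over the diagrams that share no hyperedge with $H$ and all of whose sets $S$ contain $v$.

Start from $\E[gZ]=\E[T_\emptyset Z]$. Repeatedly apply \eqref{eq:pivot} to each diagram that is not closed, using its smallest lonely vertex as the \emph{pivot} $v$. Drop diagrams of size greater than $D$. Sizes increase, so the process ends with a signed sum of closed diagrams.

A pivot lies in at least two members of the list after its step, so it is never lonely again. The pivots along one branch are therefore distinct. A branch ending at $H$ is thus determined by the map sending each $(e,S)\in H$ to the pivot at which it was added. Indeed, the current diagram determines the next pivot, and the map then determines $J$. Since that pivot lies in $S$, there are at most $L^{|H|}$ such maps.
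\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Order the pairs of $H$ and divide by $h!$. There are at most $L^h$ choices of the sizes $|S_1|,\dots,|S_h|$. Fix them, and let $R\in[kh,Lh]$ be their sum. Since $\sum_{e\supset S}\theta_{|e|}\le CqN^{1-|S|}$, the sum over the hyperedges contributes at most $(CqN)^hN^{-R}$.

In a closed diagram, the sets $S_i$ cover the nonempty set $S_0$, and every other vertex they cover is covered at least twice. So they use at most $j=(R-1)/2$ vertices outside $S_0$. The number of sequences $(S_i)$ is therefore at most
\[
(eN/j)^j(m+R)^R\le C^RN^{(R-1)/2}R^{(R+1)/2}.
\]
As $R\le Lh\le N$, the total is at most
\[
\frac{(CqN)^h}{h!}\Big(\frac{Lh}N\Big)^{(kh+1)/2}\le(h/N)^{1/2}\big(Cq(h/N)^{k/2-1}\big)^h.\qedhere
\]
\end{proof}

To prove Lemma \ref{lem:block}, we first obtain equations of all small weights in the same secret.

\begin{lemma}\label{lem:weights}
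Fix an integer $T\ge1$ and $\zeta>0$, and take $t=3T$ and $\delta=\zeta/4$ in Hypothesis \ref{hyp:lpn}. A polynomial-size randomized circuit turns the instance into the following, up to $o(1)$ in total variation. For every $u\in\F_p^n$ with $1\le|u|\le2T$, and $|u|$ even if $p=2$, there is an independent $\mathrm{Poisson}(n^{-\lceil|u|/2\rceil-\zeta})$ number of equations $(u,\beta)$. In the planted case $\beta=\ip uz+\xi$, with independent noises satisfying $\E\chi(\xi)=1/4$. In the null case the $\beta$ are independent and uniform.
\end{lemma}

\begin{proof}
With high probability there are enough samples for $2T$ independent batches, each of size $\mathrm{Poisson}(n^{t/2-\zeta/3})$. Use two batches for each $j\in[T]$. Split the support of each sample vector at random, writing it as a \emph{key} of weight $t-j$ plus a \emph{tail} of weight $j$. For every key that occurs in both batches, take the first such sample from each and output their difference. The difference of the two noises has $\E\chi=1/4$.

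Given $z$, different keys act independently. There are $\Theta(n^{t-j})$ keys, and each gives an output with probability $\Theta(n^{2j-t-2\zeta/3})$. By Lemma \ref{lem:tools}(c), the outputs are within $O(n^{3j-t-4\zeta/3})=o(1)$ of a Poisson process with the same intensity.

Every admissible $u$ with $\lceil|u|/2\rceil=j$ is a difference of two vectors of weight $j$ supported in the support of $u$. If $|u|$ is odd they share one coordinate, which is possible because then $p>2$. All but a vanishing fraction of keys avoid this support. For such a key, the two tails take the required values with probability $\Theta(n^{-2j})$. So the intensity of $u$ is at least $cn^{-j-2\zeta/3}$. By symmetry it depends only on $|u|$. Keep only the outputs with $\lceil|u|/2\rceil=j$, and thin them to the stated intensity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
Let
\[
I=(\F_p^d\setminus\{0\})\times\{1,2\},\qquad w=2(p^d-p^{d-1}),\qquad n=\lfloor(N/\log^2N)^{1/w}\rfloor.
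\]
For each vertex $v$, choose independently a uniform injection $\iota_v:I\to[n]$ and uniform nonzero scalars $\lambda_{v,s,j}$, $(s,j)\in I$. With $\mathbf e_i$ the basis vectors of $\F_p^n$, put
\[
u(v,\omega)=\sum_{(s,j)\in I}\lambda_{v,s,j}\ip\omega s\,\mathbf e_{\iota_v(s,j)}.
\]
For fixed $\omega\ne0$, these vectors are independent over $v$ and uniform among the $\Theta(N/\log^2N)$ vectors of weight $w$. By Chernoff's bound, we can fix the choices so that, for each $\omega\neq 0$, no vector occurs for more than $C\log^2N$ vertices.

The circuit draws independent uniform masks $x_v^0\in\F_p^d$. Define
\[
x_v=x_v^0+\sum_{(s,j)\in I}\lambda_{v,s,j}\,z_{\iota_v(s,j)}\,s,\qquad\text{so that}\qquad\ip\omega{x_v}=\ip\omega{x_v^0}+\ip{u(v,\omega)}z.
\]
Because of the masks, the $x_v$ are i.i.d.\ uniform. A request is served by an equation with left side $u=\sum_iu(v_i,\omega_i)$, after adding the known value $\sum_i\ip{\omega_i}{x^0_{v_i}}$ to its right side. This $u$ has weight at most $Rw$, and even weight if $p=2$.

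It remains to check that there are enough equations. If $r$ vectors of weight $w$ sum to $u$, every coordinate they use outside the support of $u$ is used at least twice. Since $w$ is even, there are at most $rw/2-\lceil|u|/2\rceil$ such coordinates. Using $N\ge n^w$, the total mean length of the lists that need $u$ is thus at most
\[
C\sum_{r=3}^R(\log N)^{2r}\,n^{rw/2-\lceil|u|/2\rceil}\,N^{-r/2-\eps'}\le n^{-\lceil|u|/2\rceil-\eps'/2}.
\]
For $u=0$ this is $o(1)$, so leaving those lists empty costs $o(1)$ in total variation. For $u\ne0$, apply Lemma \ref{lem:weights} with $T=Rw/2$ and $\zeta=\eps'/2$, and split the equations of $u$ among its requests. In the planted case, the resulting law given $z$ and the masks depends only on $x$, and it is the stated one. In the null case the values stay independent and uniform.
\end{proof}

\section{Proofs in Section \ref{sec:one}}\label{app:one}
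\begin{proof}[Proof of Lemma \ref{lem:feasible}]
Condition on a typical $y$. The count in (a) is a sum of independent indicators with mean $\mu\le C\gamma q|U|$. Its exponential moment is at most $e^{2\mu}$, so it exceeds $2\mu+N$ with probability at most $e^{-N}$. A union bound over the $2^N$ sets proves (a).

For (b), there are $O(1)$ choices of $(\Pi,\ell,\bC)$. Fix one, and let $X$ be the tensor \eqref{eq:X} for the exact coloring $v\mapsto[y_v]$. Its normalizing factor is $\Theta(N^{r-1}/(\gamma q))$. On tuples of distinct vertices, $\E X=W_{\ell,\bC}\circ y+O(N^{-1/3})$. On the other $O(N^{r-1})$ tuples, $X=0$. By \eqref{eq:sandwich},
\[
\|\E X-W_{\ell,\bC}\circ y\|_D\le CN^{r-1/3}=o(\eps_0N^r).
\]

Next, $X$ is a sum of independent terms, one for each $\ell$-subset of $V$. By symmetrization, $\E\|X-\E X\|_D$ is at most twice the expected norm of the same sum with independent signs.

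Put an independent $\mathrm{Poisson}(2\gamma\theta_\ell\max P^{(\ell)}/\ell!)$ number of points on each tuple in $V^\ell$. Each $\ell$-set $e$ receives a point with probability at least $\gamma Q_e$, because $1-e^{-2x}\ge x$ on $[0,1/2]$. We can therefore couple so that all ordered pilot hyperedges of size $\ell$ are among these points. By Jensen's inequality, adding the other points with independent signs does not decrease the expected norm.

The first $r$ coordinates of the points form a process as in Theorem \ref{thm:conc}, with $\lambda\asymp\gamma q$. If $r\ge3$, then \eqref{eq:D} gives $\Gamma\ge c\log^2q$ and $\log(2/\rho)\le C\log q$. For every $r$ we conclude that
\[
\E\|X-\E X\|_D\le CN^r(\log q)^{-1/8}=o(\eps_0N^r).
\]
So $\|X-W_{\ell,\bC}\circ y\|_D\le\eps_0N^r/4$ with high probability.

Finally, $X^\sigma_{\ell,\bC}-X$ involves only hyperedges that meet a miscolored vertex. By (a) and \eqref{eq:sandwich}, its norm is at most $C(\delta+1/(\gamma q))N^r$, and $1/(\gamma q)=o(\eps_0)$.
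\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Write $B=B_{\ell,\bC}$ and $\widetilde W=W_{\ell,\bC}\circ y$. By Lemma \ref{lem:feasible}(b), $\widetilde W$ is feasible for the program. So $\|B\|_{\rm F}\le\|\widetilde W\|_{\rm F}$ and $\|B-\widetilde W\|_D\le2\eps N^r$. The tensor $\widetilde W$ is a combination of $K^r$ products of community indicators, with bounded coefficients. By \eqref{eq:sandwich},
\[
\|B-\widetilde W\|_{\rm F}^2=\|B\|_{\rm F}^2-\|\widetilde W\|_{\rm F}^2+2\ip{\widetilde W}{\widetilde W-B}\le C\eps N^r.
\]
For $a\in[K]$, let $w_a$ concatenate the basis vector indexed by $[a]$ and the vectors $N^{-(r-1)/2}\big(W_{\ell,\bC}(a,y_{v_2},\dots,y_{v_r})\big)_{v_2,\dots,v_r}$. Then
\[
\sum_v\|b_v-w_{y_v}\|_2^2\le C\eps N.
\]
If $a$ and $b$ lie in one class of $R_k\Pi$, then $w_a=w_b$. Otherwise $\|w_a-w_b\|_2\ge c$, since $y$ is typical.

Call $v$ \emph{good} if $\|b_v-w_{y_v}\|_2\le\eps^{1/4}$. At most $C\eps^{1/2}N<\eps^{1/4}N$ vertices are not good. So whenever the inner loop selects $u$, some unassigned good vertex $v$ has $\|b_v-b_u\|_2\le2\eps^{1/4}$. The new color then goes to all good vertices in the $R_k\Pi$-class of $v$, and to no other good vertex. Conversely, while the good vertices of a class are unassigned, any one of them qualifies as $u$. The loop therefore creates exactly one color per class and colors every good vertex correctly.
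\end{proof}

\section{Technical Lemmas}
\begin{lemma}\label{lem:tools}
The following facts are standard.
\begin{enumerate}
\item[(a)] \emph{Matrix Rademacher series \cite[Theorem 4.1.1]{Tropp}.} Let $B_i$ be fixed $n\times n$ matrices and $\xi_i$ independent uniform signs. If $\|\sum_iB_iB_i^\top\|$ and $\|\sum_iB_i^\top B_i\|$ are at most $v$, then $\E\|\sum_i\xi_iB_i\|\le\sqrt{2v\log(2n)}$.
\item[(b)] \emph{Mecke formula \cite[Theorem 4.1]{LP}.} If $\mathcal P$ is a Poisson process with intensity $\mu$ and $f\ge0$, then $\E\sum_{e\in\mathcal P}f(e,\mathcal P)=\int\E f(e,\mathcal P+\delta_e)\,\mu(de)$.
\item[(c)] \emph{Le Cam's inequality.} Suppose independent sources each emit at most one random point, the $i$th with probability $\pi_i$. The resulting point process is within $\sum_i\pi_i^2$ in total variation of the Poisson process with the same intensity.
\end{enumerate}
\end{lemma}

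\end{document}
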